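\documentclass[floatfix,aps]{revtex4}
\usepackage{amsmath}

\begin{document}

\newcommand{\x}{{\bf x}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Li}{{\rm Li}_2}
\newcommand{\cL}{{\cal L}}

\title{Transition temperature of a trapped interacting Bose gas beyond the thermodynamic limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We carry the energy-shell renormalization group for a dilute Bose gas in an isotropic harmonic trap down to the last oscillator level. The shell sums are evaluated without a semiclassical or center-of-trap approximation, and the lowest mode is treated nonperturbatively. In $4-\eps$ dimensions this gives the universal rounding of the transition in closed form, through next-to-next-to-leading order in $\eps^{1/2}$. We use it to find the transition temperature as a function of both the scattering length and the particle number, including the amplitude of the interacting finite-size shift through order $\eps^{3/2}$. We also obtain two universal numbers that identify the thermodynamic-limit critical point in a finite trap.
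\end{abstract}

\maketitle

\section{Introduction}

Repulsive interactions lower the condensation temperature of a harmonically trapped dilute Bose gas. The leading shift follows from mean-field theory \cite{GPS}, while higher orders depend on critical fluctuations. Metikas, Zobay, and Alber \cite{MZA} included these fluctuations by eliminating oscillator energy shells in a renormalization group (RG) procedure. They evaluated each shell semiclassically at the trap center and let the trap frequency scale trivially. In the thermodynamic limit they recovered the homogeneous flow and computed the transition temperature $T_c^\infty$ as a function of the scattering length $a$ (see also \cite{ZMA}). The systematic expansion of $T_c^\infty$ through second order in $a$ is due to Arnold and Tom\'a\v{s}ik \cite{AT}.

Much less is known at finite particle number $N$. The familiar relative shift $-0.73N^{-1/3}$ \cite{GH,KvD} and its refinements \cite{Noronha} are ideal-gas results. With interactions, a sufficiently large cloud is governed by the Wilson--Fisher fixed point. The resulting power laws follow from scaling arguments \cite{Damle,AT}, which Campostrini and Vicari developed into the theory of trap-size scaling \cite{CV}. These arguments do not determine amplitudes or scaling functions. To our knowledge, those of the interacting three-dimensional gas have been studied only by simulation \cite{CTV,CN}. Classical-field studies \cite{BB,GWD} locate the transition through the Binder ratio
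\begin{equation}
Q=\langle N_0^2\rangle/\langle N_0\rangle^2 ,
\label{Q}
\end{equation}
where $N_0$ is the occupation of the leading eigenfunction of the one-body density matrix. For its critical value they adopt $1.243$, which belongs to a periodic cube \cite{CHPRV}.

Here we calculate the missing universal quantities analytically. Let $T_c$ be the temperature at which the ratio (\ref{Q}) takes a prescribed value $1<Q<2$, and let $L=\sqrt{\hbar/m\omega}$ be the oscillator length. For a dilute gas with $N^{1/3}a/L\gg0.1$ we find
\begin{equation}
\frac{T_c}{T_c^\infty}\simeq 1+0.46\,y_Q\left(\frac{aN^{1/6}}{L}\right)^{0.293}N^{-0.284}.
\label{main}
\end{equation}
The exponents are those implied by trap-size scaling, and the factor $0.46$ follows from known properties of the homogeneous system. The new ingredient is the universal function $y_Q$, which describes both the position and the width of the transition. We obtain it for every $Q$. For example, in $D=4-\eps$ dimensions,
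\begin{equation}
y_{\pi/2}=-4+1.394\,\eps+0.240\,\eps^{3/2}+O(\eps^2).
\label{ymain}
\end{equation}
At $T_c^\infty$ itself we find $Q=2-\eps/20-0.082\,\eps^2+O(\eps^3)$, far from the value for a cube.

The idea of treating one mode exactly comes from finite-size theory in a box \cite{BZJ,RGJ,Dohm}. In a trap the lowest mode is inhomogeneous, it drives the other modes already at tree level, and the confining potential is itself renormalized. All three effects are included below. Our results are systematic expansions in $\eps$. Numbers quoted at $\eps=1$ are extrapolations and carry no rigorous error bound.

Section II sets up the action and evaluates the oscillator shells. Section III gives the flow equations and the renormalized self-energy. In Sec.\ IV we eliminate all modes but the lowest. The critical temperature is derived in Sec.\ V, and Sec.\ VI concludes. Appendix A evaluates the shell sums and Appendix B the moments of the condensate.

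\section{Classical action and oscillator shells}

Near the transition, fluctuations on scales beyond the thermal wavelength $\lambda=(2\pi\hbar^2/mk_BT)^{1/2}$ are static. They are described by the action \cite{Baym,AT,AMT}
\begin{equation}
S=\int d^D\x\left[\frac12(\nabla\phi)^2+\frac12\left(r_c+t_0+\frac{x^2}{L^4}\right)\phi^2+\frac{u_0}{4!}(\phi^2)^2\right].
\label{action}
\end{equation}
The real field $\phi$ has $n=2$ components, but we keep $n$ general until Sec.\ V. In $D=3$,
\begin{equation}
t_0=2m(\mu_c-\mu)/\hbar^2,\qquad u_0=96\pi^2a/\lambda^2 ,
\label{match}
\end{equation}
up to relative corrections of order $a/\lambda$. Here $\mu_c(T)$ is the exact critical chemical potential of the homogeneous gas. The corresponding mass $r_c$ vanishes in the dimensionally regularized $\eps$-expansion.

In oscillator units, $-\nabla^2+x^2$ has eigenvalues $E_k=2k+D$, shell projectors $P_k$, and ground state $\varphi_0=\pi^{-D/4}e^{-x^2/2}$. We define $J=\int\varphi_0^4=(2\pi)^{-D/2}$. Mehler's formula reads
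\begin{equation}
M_q(\x,\x')\equiv\sum_k q^kP_k(\x,\x')
=\frac{\exp[-(\x-\x')^2/4\tau-\tau(\x+\x')^2/4]}{[\pi(1-q^2)]^{D/2}},
\qquad \tau=\frac{1-q}{1+q}.
\label{mehler}
\end{equation}
The spherically symmetric state of shell $2j$ is $\varphi_0L_j$, where the Laguerre polynomials $L_j$ satisfy
\begin{equation}
\sum_j X^jL_j=\frac{e^{-x^2X/(1-X)}}{(1-X)^{D/2}},\qquad
\int\varphi_0^2L_iL_j=d_j\delta_{ij},\qquad
d_j=\frac{\Gamma(j+D/2)}{j!\,\Gamma(D/2)}.
\label{laguerre}
\end{equation}
Multiplying this generating function by $\varphi_0^2M_q(\x,\x)$ and integrating gives $J\{(1-q)[1-X(1-q)/2]\}^{-D/2}$. Hence
\begin{equation}
\int\varphi_0^2\,L_j\,M_q(\x,\x)=J\,d_j\,2^{-j}(1-q)^{j-D/2}.
\label{master}
\end{equation}
The case $q=0$ shows that $\varphi_0^3=J\varphi_0\sum_j2^{-j}L_j$.

Equation (\ref{master}) has a simple consequence in four dimensions. For $j\ge2$ the polynomial $(1-q)^{j-2}$ contains $q^k$ only if $j\ge k+2$. Since $L_1=2-x^2$, it follows that
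\begin{equation}
P_k(\x,\x)=\frac J2\,(E_k-x^2)+\big(\text{terms in $L_j$ with $j\ge k+2$}\big).
\label{shell}
\end{equation}
The angular average of a product of two states below shell $k$ is $\varphi_0^2$ times a polynomial in $x^2$ of degree less than $k$. It is therefore orthogonal to the remainder in Eq.\ (\ref{shell}). Thus \emph{the density of a shell acts on all lower modes exactly as a constant plus a parabola}. The one-loop step preserves the harmonic form of the trap, with no restriction to its center.

\section{Renormalization group equations}

\subsection{Flow of the trap}

At one loop, eliminating shell $k$ adds $(n+2)u_0P_k(\x,\x)/[6(E_k+t_0)]$ to the potential. By Eq.\ (\ref{shell}), for $E_k\gg|t_0|$ this reduces the coefficient of $x^2$ by the fraction $(n+2)Ju_0/12E_k$. Lowering the cutoff energy by a factor $e^{-2dl}$ removes $E_k\,dl$ shells. The curvature of the trap therefore acquires the anomalous dimension $-(n+2)Ju_0/12$. This term is lost if the shell is evaluated only at $\x=0$.

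The same structure holds at higher orders. The trap is a source for the operator $\phi^2$, so apart from field-independent terms it requires only the homogeneous counterterms \cite{Zinn,CV}. We use minimal subtraction at a length $\ell\propto e^l$ and define the coupling $h$ by
\begin{equation}
Ju_0\ell^\eps=h\left[1+\frac{n+8}{12\eps}\,h+\dots\right],\qquad b\equiv\frac{n+2}{24}\,h .
\label{Zh}
\end{equation}
Let $t+\kappa x^2$ be the renormalized potential in units of $\ell$. Then
\begin{equation}
\frac{dh}{dl}=\eps h-\frac{n+8}{12}h^2+\frac{3n+14}{48}h^3+\dots,\qquad
\frac{dt}{dl}=\frac{t}{\nu(h)},\qquad
\frac{d\kappa}{dl}=\left[2+\frac1{\nu(h)}\right]\kappa ,
\label{flow}
\end{equation}
with $1/\nu(h)=2-2b+O(h^2)$. The first equation is the standard two-loop result \cite{Zinn} in our normalization. Its fixed point is
\begin{equation}
h^*=\frac{12\eps}{n+8}\left[1+\frac{3(3n+14)}{(n+8)^2}\,\eps\right]+O(\eps^3).
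\label{hstar}
\end{equation}

\subsection{End point of the flow}

Let $\xi(\mu)$ be the second-moment correlation length of the homogeneous normal gas, and let $V(x)=m\omega^2x^2/2$. We stop the flow at the length $\ell$, and measure the distance from criticality by the variable $y$, defined through
\begin{equation}
\xi\big(\mu_c-V(\ell)\big)=\ell,\qquad y=\frac{\mu_c-\mu}{V(\ell)} .
\label{ell}
\end{equation}
In a cloud with $\mu=\mu_c$, $\ell$ is the radius that equals the local correlation length. With this choice $\kappa$ is a function of $h$ alone and $t=\kappa y$. Ratios such as $Q$ then depend only on $y$ and $h$. For wide traps $h\to h^*$, and they become universal functions of $y$ with no adjustable scale.

We now set $\ell=1$ and count $h$ as of order $\eps$. The homogeneous one-loop relation is
\[
\xi^{-2}=t_0+\frac{n+2}{6}\,u_0(4\pi)^{-D/2}\,\Gamma(1-D/2)\,\xi^{2-D}.
\]
It gives $\xi=1$ at $t_0=1+bc$, where
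\begin{equation}
c=\frac2\eps+1+\vartheta,\qquad \vartheta=\ln2-\gamma_E=0.11593,
\end{equation}
and $\gamma_E$ is Euler's constant. The potential in Eq.\ (\ref{action}) is therefore $(1+bc)(y+x^2)$. We treat its part proportional to $b$ as a counterterm. The propagator is
\begin{equation}
G=\sum_k\frac{P_k}{2k+p}=\frac12\int_0^1dq\,q^{p/2-1}M_q,\qquad p=y+D .
\label{G}
\end{equation}
The one-loop self-energy is the local potential $bW(\x)$, with $W=c\,(y+x^2)+4G(\x,\x)/J$. By Eq.\ (\ref{master}), its components $W_j=\int\varphi_0^2L_jW$ are
\begin{equation}
W_j=c\left[\left(p-\tfrac D2\right)\delta_{j0}-\tfrac D2\,\delta_{j1}\right]
+2^{1-j}d_j\,{\rm B}\!\left(\tfrac p2,\,j+1-\tfrac D2\right),
\end{equation}
where B is Euler's beta function. Let $\psi$ be the digamma function. We use
\[
{\rm B}\!\left(\tfrac p2,\tfrac\eps2\right)=\frac2\eps-\gamma_E-\psi\!\left(\tfrac p2\right)+O(\eps),\qquad
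{\rm B}\!\left(\tfrac p2,\tfrac\eps2-1\right)=\frac{p-2+\eps}{\eps-2}\,{\rm B}\!\left(\tfrac p2,\tfrac\eps2\right).
\]
The poles in $\eps$ cancel. With $\Psi=\ln2+\psi(p/2)$, the limit $\eps\to0$ is
\begin{equation}
W_0=(p-2)\Psi-1,\qquad W_1=-2(1+\Psi),\qquad
W_{j\ge2}=2^{1-j}(j+1)\,{\rm B}\!\left(\tfrac p2,j-1\right).
\label{W}
\end{equation}
The pole in $W_1$ cancels only because the trap is renormalized.

As a check, Eq.\ (\ref{W}) gives $W_0=(y+2)\ln y+2+5/(3y)+\dots$ at large $y$. In this limit the gradient expansion applies, $W\simeq v\ln v-\nabla^2v/(6v)$ with $v=y+x^2$. Its average over $\varphi_0^2$ is $(y+2)\ln y+2+3/y-4/(3y)+\dots$, in agreement.

\section{Effective action for the lowest mode}

The transition takes place in the window $p=O(h^{1/2})$. There $\varphi_0$ is almost a zero mode and the expansion in $h$ fails. We write $\phi=\Phi\varphi_0+\chi$, with $\chi$ orthogonal to $\varphi_0$, and integrate over $\chi$ at fixed $\sigma=\Phi^2$. This defines an effective action $U(\sigma)$. Primes on $G$, $W$, and the constants below indicate that the shell $k=0$ is omitted from Eq.\ (\ref{G}).

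A diagram with $i$ loops contributes to $U$ a term $h^{j+i-1}\sigma^j$. In the window $\sigma=O(h^{-1/2})$, so this term is of order $h^{j/2+i-1}$. To obtain $U$ with an error $O(\eps^{3/2})$ we need the tree diagrams through $\sigma^4$ and the one-loop diagrams through $\sigma^2$. The tree term $\sigma^3$ and the one-loop term $\sigma$ must be kept to first order in $p$.

\subsection{Tree diagrams}

The action contains the source term $(u_0/6)\,\sigma\Phi\cdot\int\varphi_0^3\chi$. To leading order it induces the field
\begin{equation}
\bar\chi=-\frac h6\,\sigma\Phi\,g,\qquad
g=J^{-1}G'\varphi_0^3=\varphi_0\sum_{j\ge1}\frac{2^{-j}L_j}{4j+p}.
\label{chi}
\end{equation}
We insert $\bar\chi$ in the Gaussian term, the source term, and the vertex $(u_0/4)\,\sigma\int\varphi_0^2\bar\chi^2$. This gives
\begin{equation}
U_{\rm tree}=\frac p2\sigma+\frac h{24}\sigma^2-\frac{h^2}{72}(I_1-pI_2)\sigma^3+\frac{h^3}{144}K\sigma^4 .
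\label{tree}
\end{equation}
The coefficients are needed at $D=4$ and $p=0$. With $\cL=\ln(4/3)$ they are
\begin{align}
I_1&=\sum_{j\ge1}\frac{(j+1)4^{-j}}{4j}=\frac1{12}+\frac{\cL}{4}=0.155254,\nonumber\\
I_2&=\int g^2=\sum_{j\ge1}\frac{(j+1)4^{-j}}{16j^2}=\frac{\cL+\Li(1/4)}{16}=0.034708,\label{IK}\\
K&=\frac1J\int\varphi_0^2g^2=\frac1{16}\left[\Li(\tfrac19)+\cL^2+\tfrac83\ln2-\tfrac{14}3\cL\right]=0.043937.\nonumber
\end{align}
The last integral is evaluated in Appendix A.

\subsection{One-loop diagrams}

In the background $\bar\phi=\Phi\varphi_0+\bar\chi$, the longitudinal fluctuation feels the potential $u_0\bar\phi^2/2$ and the $n-1$ transverse ones feel $u_0\bar\phi^2/6$. Expanding their determinants and adding the counterterm of the potential yields
\begin{equation}
U_{\rm loop}=\frac b2\int W'\bar\phi^2-\frac{(n+8)u_0^2}{144}\iint\bar\phi^2(\x)\,G'(\x,\x')^2\,\bar\phi^2(\x').
\label{loop}
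\end{equation}
In the first term we need $\bar\phi^2=\sigma\varphi_0^2-(h/3)\sigma^2\varphi_0g$. In the second, $\bar\phi^2=\sigma\varphi_0^2$ suffices.

Omitting the lowest shell subtracts $2^{2-j}(j+1)/p$ from Eq.\ (\ref{W}). In terms of the harmonic numbers $H_j$,
\begin{align}
W_0'&=-3-2\vartheta-(\pi^2/6-\vartheta)\,p+O(p^2),\nonumber\\
W_1'&=-2(1+\vartheta)+O(p),\qquad W'_{j\ge2}=-2^{1-j}(j+1)H_{j-2}+O(p).
\label{Wprime}
\end{align}
The terms of order $\sigma^2$ involve two constants, which Appendix A evaluates at $p=0$:
\begin{align}
C'&=\sum_{j\ge1}\frac{2^{-j}W_j'}{4j}=-\frac18-\frac\vartheta4-\frac{5\cL}{12}-\frac{\cL^2}4=-0.29454,\label{Cprime}\\
B'&=\frac4{J^2}\iint\varphi_0^2\,G'^2\,\varphi_0^2-\frac2\eps
=1+\frac{\pi^2}{12}+\frac{\ln^22+\ln^2\frac32+\Li(\frac19)}2-\frac{5\cL}6=1.96234.\label{Bprime}
\end{align}
The pole subtracted in $B'$ is cancelled by the counterterm in Eq.\ (\ref{Zh}). The loop therefore replaces $p$ and $h$ in the first two terms of Eq.\ (\ref{tree}) by
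\begin{equation}
R=p+bW_0',\qquad h_4=h\left[1-\frac{n+8}{24}\,hB'-4bC'\right].
\label{Rh}
\end{equation}

\subsection{Universal distribution}

We introduce $\alpha=(h_4/3)^{1/2}$, $s=\alpha\sigma/2$, and $z=R/\alpha$. The probability density of $s\ge0$ is proportional to $s^{n/2-1}e^{-U}$, where
\begin{align}
U&=zs+\tfrac12s^2-\alpha I_1s^3+\alpha^2\left(I_2zs^3+3Ks^4\right)+O(\eps^{3/2}),\label{U}\\
y&=-D+b(3+2\vartheta)+\left[1+b\left(\tfrac{\pi^2}6-\vartheta\right)\right]\alpha z+O(\eps^2).\label{yz}
\end{align}
These two equations are our central result. They describe the whole rounded transition, with averages understood as expansions in $\alpha$ at fixed $z$. The terms containing $I_1$, $I_2$, and $K$ have no counterpart in a periodic box.

\section{Critical temperature}

\subsection{Position and width of the transition}

From now on $n=2$. At the fixed point (\ref{hstar}), $b=\eps/5+O(\eps^2)$ and $\alpha^2=\frac25\eps\,(1-0.1455\,\eps)$. Equation (\ref{yz}) becomes
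\begin{equation}
y=-4+1.6464\,\eps+(2\eps/5)^{1/2}(1+0.2330\,\eps)\,z+O(\eps^2).
\label{yzstar}
\end{equation}

The ratio (\ref{Q}) refers to the true condensate orbital $f$, which differs from $\varphi_0$. Let $m_k=\langle s^k\rangle$. The element of the density matrix along $\varphi_0$ is proportional to $\langle\sigma\rangle=O(1/\alpha)$, while the block orthogonal to $\varphi_0$ is $O(1)$. By Eq.\ (\ref{chi}), $\bar\chi=-\alpha s\Phi g$, so the off-diagonal block is $-\alpha\langle s\sigma\rangle g+O(\alpha)$. Consequently
\[
f=\varphi_0-\alpha\,(m_2/m_1)\,g+O(\alpha^2).
\]
Projecting $\phi$ on $f$ and using $\int g^2=I_2$, we find
\begin{equation}
N_0\propto s\left[1+2\alpha^2I_2\,(m_2/m_1)\,s\right].
\label{N0}
\end{equation}
The fluctuation $\chi-\langle\chi\rangle_\Phi$ adds to the projection a term of order $\alpha$ with zero mean at fixed $\Phi$. It changes the moments only at relative order $\alpha^2/\sigma=O(\alpha^3)$.

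Appendix B solves the condition of fixed $Q$ in the form $z=z_0+\alpha z_1+\alpha^2z_2$. Substitution in Eq.\ (\ref{yzstar}) gives, for any fixed $1<Q<2$,
\begin{equation}
y_Q=-4+0.6325\,z_0\,\eps^{1/2}+(1.6464+0.4z_1)\,\eps+(0.1474z_0+0.2530z_2)\,\eps^{3/2}+O(\eps^2).
\label{yQ}
\end{equation}
A natural choice is $Q=\pi/2$, for which $z_0=0$. At leading order this is the point where the most probable condensate number departs from zero. It gives Eq.\ (\ref{ymain}). The criterion of Refs.\ \cite{BB,GWD} gives
\begin{equation}
y_{1.243}=-4-1.121\,\eps^{1/2}+1.638\,\eps-0.075\,\eps^{3/2}+O(\eps^2).
\end{equation}
At $\eps=1$ the sums through orders $\eps$ and $\eps^{3/2}$ are $-2.61$ and $-2.37$ for the first criterion. They are $-3.48$ and $-3.56$ for the second.

\subsection{Dependence on scattering length and particle number}

In three dimensions the criterion is met at $\mu=\mu_c-y_QV(\ell)$. At fixed $a/\lambda$, Eq.\ (\ref{ell}) implies $V(\ell)/k_BT\propto N^{-2/(3+6\nu)}=N^{-0.284}$, where $\nu=0.6717$ \cite{CHPV}.

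To convert $\mu$ into $N$, the local-density approximation is sufficient. Gradient corrections to it have relative size $(\hbar\omega/k_BT)^2\propto N^{-2/3}$. The critical core adds a function of $y$ to the logarithm of the partition function, and hence $O(k_BT/V(\ell))$ particles, a fraction of order $N^{-0.716}$. Both are negligible compared with $N^{-0.284}$. The fluctuations of the core involve far fewer than $N^{1/2}$ atoms, so the outer cloud acts as a particle reservoir even at fixed $N$.

The singular part of the local-density particle number scales as $|\mu-\mu_c|^{3\nu+1/2}$ \cite{Damle}, so we may linearize in $\mu-\mu_c$. To leading order in $a/\lambda$, $\partial\ln N/\partial\mu=\zeta(2)/[\zeta(3)k_BT]$, and $N=\zeta(3)(k_BT/\hbar\omega)^3$ along the critical line. Restoring units, we obtain
\begin{equation}
\frac{T_c}{T_c^\infty}-1=\frac{\zeta(2)}{3\zeta(3)}\,\frac{y_QV(\ell)}{k_BT}
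=\frac{\zeta(2)}{6\,\zeta(3)^{2/3}}\;y_Q\left(\frac\ell L\right)^2N^{-1/3}.
\label{shift}
\end{equation}
Only the prefactor has been expanded in $a/\lambda$. The reference temperature is the full $T_c^\infty(a)$.

For wide traps the homogeneous correlation length obeys $\xi^{-1}=Z\,u_0\,(t_0/u_0^2)^\nu$. Resummed three-dimensional perturbation theory gives $Z\simeq2.6$ for $n=2$ \cite{BaBe}. Equations (\ref{match}) and (\ref{ell}) then yield
\begin{equation}
\left(\frac\ell L\right)^{1+2\nu}=\frac{(u_0L)^{2\nu-1}}{Z},\qquad
u_0L=\frac{48\pi}{\zeta(3)^{1/3}}\,\frac{aN^{1/3}}{L}.
\label{ellL}
\end{equation}
Numerically, $(\ell/L)^2\simeq1.9\,(aN^{1/3}/L)^{0.293}$. Inserting this in Eq.\ (\ref{shift}) gives Eq.\ (\ref{main}). The correction-to-scaling exponent $0.785$ \cite{CHPV} implies relative corrections of order $(aN^{1/3}/L)^{-0.90}$.

As an example, take $N=10^6$ and $a/L=0.01$. Equation (\ref{main}) then gives a shift of about $-1.1\%$ for $Q=\pi/2$ and $-1.6\%$ for $Q=1.243$, compared with the ideal-gas value $-0.73\%$. Because the shift depends on $a$, it does not cancel in differential measurements of the kind reported in \cite{Smith}.

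Equations (\ref{U}), (\ref{yz}), and (\ref{shift}) also hold before $h$ has reached the fixed point. For general $h$ they give
\begin{equation}
y_{\pi/2}=-D+0.3284\,h+0.1829\,h^{3/2}+O(h^2,\eps h).
\end{equation}
At leading order the solution of the flow (\ref{flow}) is
\begin{equation}
h=\frac{h^*w}{1+w},\qquad \left(\frac\ell L\right)^4=(1+w)^{2/5},\qquad w=\frac{Ju_0\ell^\eps}{h^*}.
\end{equation}
For $w\to0$ we have $\ell=L$ and $y_Q=-3$ in three dimensions. Equation (\ref{shift}) then reduces to $-0.7275N^{-1/3}$, the exact leading ideal-gas shift \cite{GH,KvD}. By Eq.\ (\ref{ellL}), the crossover between the two laws occurs near $aN^{1/3}/L\sim0.1$.

\subsection{The condensate at $T_c^\infty$}

At $y=0$ we have $p=D$. No mode is soft, and ordinary perturbation theory in $h$ applies. The mean occupations of the two lowest orbitals are inversely proportional to the eigenvalues $\Lambda_0$ and $\Lambda_1$ of $-\nabla^2+x^2+bW$. In four dimensions, the angular average of the density of a state in the first excited shell is $\varphi_0^2(1-L_1/2)$. Equation (\ref{W}) with $\Psi=1+\vartheta$ gives
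\[
\Lambda_0=D+bW_0=D+b(1+2\vartheta),\qquad
\Lambda_1=D+2+b\left(W_0-\tfrac12W_1\right)=D+2+3b(1+\vartheta).
\]
The ratio of the largest occupation to the next, threefold degenerate one is therefore
\begin{equation}
\frac{\langle N_0\rangle}{\langle N_1\rangle}=\frac32+\frac\eps5+O(\eps^2).
\label{ratio}
\end{equation}

Since $f$ is an eigenfunction of the full propagator, $Q=2[1-\Gamma_4/(3\Lambda_0^2)]$, where $\Gamma_4$ is the proper four-point vertex with all legs projected on $f$. First-order perturbation theory for $f$ gives $\int f^4=J(1-4bC)$, and hence
\[
\Gamma_4=h\left[1-\tfrac5{12}hB-4bC\right].
\]
Here $C$ and $B$ are defined as in Eqs.\ (\ref{Cprime}) and (\ref{Bprime}), but with the full $W_j$ and $G$ at $y=0$. Appendix A gives
\begin{equation}
B=\frac13-3\cL,\qquad C=-\frac18-\frac\vartheta4-\frac{3\cL}4-\frac12\Li(\tfrac14).
\label{BC}
\end{equation}
At the fixed point we obtain
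\begin{equation}
Q(T_c^\infty)=2-\frac\eps{20}-\frac{\eps^2}{20}\left[\frac{14}{15}+\frac{21}{10}\ln\frac43+\frac25\Li(\tfrac14)\right]+O(\eps^3).
\label{Qstar}
\end{equation}
The constant $\vartheta$ cancels in Eqs.\ (\ref{ratio}) and (\ref{Qstar}). This is a check, since at $y=0$ these ratios cannot depend on the convention for $\ell$.

At $\eps=1$ the two numbers are about $1.7$ and $1.87$. Either can be used to locate $T_c^\infty$ in a finite wide trap without the leading shift (\ref{main}). The criterion $Q=1.243$ also tends to $T_c^\infty$, but only as $N^{-0.284}$.

\section{Summary and conclusions}

We have followed the renormalization of a harmonically trapped Bose gas through all of its oscillator shells. The bulk critical exponents are those of the homogeneous gas, as found in \cite{MZA}. The rounding of the transition is governed by a different universal function, given by Eqs.\ (\ref{U}) and (\ref{yz}). It supplies the amplitude that scaling arguments leave open, and so extends the transition temperature from the thermodynamic limit to finite $N$. The function $T_c^\infty(a)$ itself is unchanged. The three-dimensional estimates, in particular those from Eqs.\ (\ref{ratio}) and (\ref{Qstar}), can be tested in classical-field simulations without any fit parameter.

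\appendix
\section*{Appendix A}

This Appendix evaluates $K$, $B'$, $B$, $C'$, and $C$. The first two involve the sums
\[
e_m=\sum_{i=1}^{m-1}\binom mi\frac1{i(m-i)},\qquad F(X)=\sum_{m\ge2}e_mX^m .
\]
We have $me_m=2\sum_{i=1}^{m-1}\binom mi/i$ and $\sum_{m\ge i}\binom miX^m=X^i/(1-X)^{i+1}$. Therefore
\[
X\frac{dF}{dX}=\frac{2\left[(2-X)\ln(1-X)-\ln(1-2X)\right]}{1-X},\qquad
F=\Li\!\left(\frac{X^2}{(1-X)^2}\right)+\ln^2(1-X).
\]

By Eq.\ (\ref{laguerre}), the generating function of $J^{-1}\int\varphi_0^4L_iL_j$ in four dimensions is $[1-(X_1+X_2)/2]^{-2}$. Hence $16K=\sum_m(m+1)e_m4^{-m}$. This is $F+X\,dF/dX$ at $X=1/4$, which gives the value in Eq.\ (\ref{IK}).

For the bubble diagram, Gaussian integration of Eq.\ (\ref{mehler}) over $\x\pm\x'$ gives
\begin{equation}
\frac1{J^2}\iint\varphi_0^2(\x)\,M_{q_1}M_{q_2}\,\varphi_0^2(\x')=\left[1-\frac{(q_1+q_2)^2}4\right]^{-D/2}.
\label{bubble}
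\end{equation}
At $p=0$, each monomial $q_1^iq_2^k$ with $i,k\ge1$ is weighted by $1/(4ik)$. Thus $B'+2/\eps=\sum_{j\ge1}d_j4^{-j}e_{2j}$. At large $j$ the summand is $j^{-1-\eps/2}[1+O(1/j)]/\Gamma(2-\eps/2)$. Its leading part sums to $\zeta(1+\eps/2)/\Gamma(2-\eps/2)=2/\eps+1+O(\eps)$. The rest converges at $\eps=0$, so that
\[
B'=1+\sum_{j\ge1}\left[(j+1)4^{-j}e_{2j}-\frac1j\right]
=1+\lim_{X\to1/2}\left[\frac{E(X)+E(-X)}2+\ln(1-4X^2)\right],
\]
with $E=F+(X/2)\,dF/dX$. As $X\to1/2$,
\[
E(X)+2\ln(1-2X)\to\frac{\pi^2}6+\ln^22-3\ln2,\qquad
E(-X)\to\Li(\tfrac19)+\ln^2\tfrac32+\tfrac53\ln\tfrac32-\tfrac23\ln2 .
\]
This gives Eq.\ (\ref{Bprime}).

At $y=0$, $B+2/\eps$ is the integral of Eq.\ (\ref{bubble}) over the unit square with weight $(q_1q_2)^{D/2-1}$. The dependence on $\eps$ matters only in the singular factor at $q_1=q_2=1$. We use the variable $X=q_1+q_2$ where this sum is below one, and $Y=2-q_1-q_2$ elsewhere. Then
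\[
B+\frac2\eps=\int_0^1\frac{X^3\,dX}{6(1-X^2/4)^2}+\int_0^1dY\,Y^{-1+\eps/2}\,\frac{1-Y+Y^2/6}{(1-Y/4)^2}.
\]
The two integrals equal $\frac43(\frac13-\cL)$ and $\frac2\eps-\frac23+\frac53(\frac13-\cL)$, up to $O(\eps)$. Their sum gives $B$ in Eq.\ (\ref{BC}).

Finally, Eqs.\ (\ref{Wprime}) and (\ref{W}) yield
\[
C'=-\frac{1+\vartheta}4-\frac12\sum_{j\ge2}\frac{(j+1)H_{j-2}}{j\,4^j},\qquad
C=-\frac{2+\vartheta}4+\frac12\sum_{j\ge2}\frac{j+1}{j^2(j-1)4^j}.
\]
The first sum follows from $\sum_{j\ge2}H_{j-2}X^j=-X^2\ln(1-X)/(1-X)$ and its integral. It equals $\frac12\cL^2+\frac56\cL-\frac14$. By partial fractions, the second equals $\frac34-\frac32\cL-\Li(\frac14)$.

\section*{Appendix B}

Here we solve the condition of fixed $Q$. Let $m_k$ now denote the normalized moments of the weight $e^{-z_0s-s^2/2}$ on $s>0$. They obey
\[
m_0=1,\qquad m_1=-z_0+\frac{\sqrt{2/\pi}\;e^{-z_0^2/2}}{{\rm erfc}(z_0/\sqrt2)},\qquad m_{k+1}=km_{k-1}-z_0m_k .
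\]
At leading order, $z_0$ is fixed by $m_2/m_1^2=Q$.

Let $\langle\cdot\rangle_k$ be the average with an extra factor $s^k$ in the weight, so that $\langle s^j\rangle_k=m_{j+k}/m_k$. For any quantity $A_k$ define $\Delta A=A_0-2A_1+A_2$, and write $\Delta_j=\Delta\langle s^j\rangle$. A perturbation $\delta U$ changes $\ln(\langle s^2\rangle/\langle s\rangle^2)$ by $-\Delta\langle\delta U\rangle+\frac12\Delta{\rm Var}(\delta U)+\dots$. By Eq.\ (\ref{U}),
\[
\delta U=\alpha\,(z_1s-I_1s^3)+\alpha^2\,(z_2s+I_2z_0s^3+3Ks^4).
\]
The correction (\ref{N0}) adds a further $4\alpha^2I_2{\cal M}$ to $\ln Q$, where ${\cal M}=m_3/m_1-m_2^2/m_1^2$. The total change must vanish at orders $\alpha$ and $\alpha^2$. With ${\cal V}=\Delta{\rm Var}(s^3-s\Delta_3/\Delta_1)$, this gives
\[
z_1=I_1\frac{\Delta_3}{\Delta_1},\qquad
z_2=\frac{\frac12I_1^2{\cal V}+4I_2{\cal M}-I_2z_0\Delta_3-3K\Delta_4}{\Delta_1}.
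\]

For $Q=\pi/2$ all quantities are elementary. With $\rho=(10-3\pi)/(\pi-3)$,
\[
\Delta_1=\sqrt{2/\pi}\,(3-\pi),\quad \Delta_3=-\rho\Delta_1,\quad \Delta_4=2,\quad
{\cal M}=2-\frac\pi2,\quad {\cal V}=4\rho+24-\frac{(\rho+6)^2}{\pi}.
\]
The values used in Sec.\ V are listed below.
\begin{center}
\begin{tabular}{c|cccccc|cc}
$Q$ & $z_0$ & $\Delta_1$ & $\Delta_3$ & $\Delta_4$ & ${\cal V}$ & ${\cal M}$ & $z_1$ & $z_2$\\ \hline
$\pi/2$ & $0$ & $-0.11297$ & $0.45896$ & $2$ & $8.020$ & $0.4292$ & $-0.6307$ & $0.9505$\\
$1.243$ & $-1.773$ & $-0.1242$ & $0.017$ & $2.530$ & $11.30$ & $0.757$ & $-0.021$ & $0.735$
\end{tabular}
\end{center}

\end{document}
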